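\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fh{\mathfrak h}
\newcommand\ft{\mathfrak t}
\newcommand\fl{\mathfrak l}
\newcommand\fs{\mathfrak s}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\half{\tfrac12}
\newcommand\va{|0\rangle}
\newcommand\Vk{V_{\mathbf j}(\fk)}
\newcommand\cv{\mathsf v}
\newcommand\cs{\mathsf s}
\newcommand\cz{\mathsf z}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Intermediate vertex algebras via convexity]{Intermediate vertex algebras of conformal embeddings via convexity}
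\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac, M\"oseneder Frajria, Papi and Xu proved that the proper simple intermediate vertex algebras of a maximal conformal embedding in a classical Lie algebra are simple current extensions. We give a short proof, and extend it to the exceptional Lie algebras, as they conjectured.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $V_1(\fg)$ be the simple affine vertex algebra of level one attached to a simple complex Lie algebra $\fg$. A reductive subalgebra $\fk$ on which the Killing form of $\fg$ is nondegenerate generates a simple affine vertex algebra $\Vk\subset V_1(\fg)$. The embedding $\fk\hookrightarrow\fg$ is \emph{conformal} when these two vertex algebras share their Sugawara vector. It is \emph{maximal} when $\fk$ is maximal among the proper conformal subalgebras. Lists of such embeddings are given in \cite{SW}, \cite{BB}, \cite{AGO}.

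A \emph{simple current} is an irreducible module whose fusion product with every irreducible module is again irreducible. A simple vertex algebra is a \emph{simple current extension} of a subalgebra $A$ with the same conformal vector if it has a grading by an abelian group in which $A$ is the component of degree zero and each component is a simple current for $A$.

Choose Cartan subalgebras $\ft\subset\fh$ of $\fk$ and $\fg$, with coroot lattices $Q^\vee_\fk$ and $Q^\vee$, and put
\begin{equation}\label{S}
S=(Q^\vee\cap\ft)/Q^\vee_\fk .
\end{equation}
This is the fundamental group of the connected subgroup with Lie algebra $\fk$ in the simply connected group of $\fg$. Each $a\in S$ determines a simple current $V^a$ for $\Vk$, which occurs exactly once in $V_1(\fg)$. We prove the following result, as Theorem \ref{classical} for classical $\fg$ and as Theorem \ref{exceptional} for exceptional $\fg$.

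\begin{theorem}\label{main}
For a maximal conformal embedding $\fk\hookrightarrow\fg$, the simple vertex subalgebras of $V_1(\fg)$ containing $\Vk$ are $V_1(\fg)$ itself and the algebras
$$V^D=\bigoplus_{a\in D}V^a,\qquad D\text{ a subgroup of }S.$$
Each $V^D$ is a simple current extension of $\Vk$.
\end{theorem}

In classical type this is the main theorem of Kac, M\"oseneder Frajria, Papi and Xu \cite{KMPX}, with their explicit description of the extensions put in the uniform shape \eqref{S}. The exceptional case is their Conjecture 1.1. They reduce it to six embeddings, settle four of these assuming that the intermediate algebra is rational, and leave $A_1\times A_2\hookrightarrow E_8$ and $A_1\times G_2\hookrightarrow E_7$ open.

The question comes from a generalization of Wall's conjecture on maximal subgroups, in connection with which Xu \cite{X} had treated four infinite series by subfactor methods. The proof in \cite{KMPX} is algebraic. It attaches a symmetric pair to each embedding by the theorem of \cite{GNO}, and extends the decomposition formulas of \cite{CKMP} with the help of the list of maximal embeddings. It then computes products of highest weight vectors in a fermionic vertex algebra, and recognizes the simple currents on affine Dynkin diagrams.

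The proof given here needs no symmetric pairs, fermions or classification. It has three steps.
\begin{enumerate}
\item The lowest conformal weight of a $\Vk$-module is a strictly convex function of its highest weight. It follows that, in classical type, the $\widehat\fk$-highest weight vectors in $V_1(\fg)$ are extremal vectors $v_\gamma$ for $\widehat\fg$, with $\gamma\in Q^\vee$.
\item If $v_\gamma$ lies in a proper simple intermediate algebra, then $\gamma\in\ft$.
\item If $\gamma\in\ft$, a one-line identity shows that $v_\gamma$ generates a simple current.
\end{enumerate}

Some of the ideas have a history. Locating highest weight vectors by the equality case of a Casimir inequality is Kostant's method \cite{Ko}, which Parthasarathy \cite{P} applied to spin modules. The closest finite-dimensional analogue of step (1) is Panyushev's study of spin modules all of whose highest weights are extreme \cite[\S7]{Pa}. The decomposition obtained in step (1) is known, in another parametrization, from \cite{CKMP} and \cite[\S6]{KMPX}; what is new is its derivation. Step (2) is a computation-free form of an idea of \cite[\S\S2, 7]{KMPX}, namely to apply maximality to the weight one subspace of the intermediate algebra. No result of these papers enters our proofs.

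Section \ref{example} runs through the argument in a small example, and Section \ref{prelim} sets up the standard facts that we use. Step (1) is carried out in Section \ref{decomp}, and steps (2) and (3) in Section \ref{intermediate}; this completes the classical case. Section \ref{exc} supplies the one additional statement needed in exceptional type. In Section \ref{groups} we tabulate the groups $S$ for classical $\fg$.

\subsubsection*{Notational conventions}
For affine Lie algebras we follow \cite{K}, and for vertex algebras \cite{KV}. The invariant form $(\cdot,\cdot)$ on $\fg$ gives long roots square length $2$. This one form is used for all identifications, including $\ft^*=\ft$. We write $sp(2n)$ for the Lie algebra of type $C_n$, and regard $so(3)$ as $sl(2)$ when it is the ambient algebra.

\section{The case of $so(3)\times sp(2)\hookrightarrow sp(6)$}\label{example}
This section is only an illustration; the statements it relies on are proved later.

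Describe an element of $\fh$ by the triple $(a,b,c)$ such that its eigenvalues on $\C^6=\C^3\otimes\C^2$ are $\pm a,\pm b,\pm c$. Then $Q^\vee=\Z^3$. The simple coroots of $\fk$ are $(2,0,-2)$ and $(1,1,1)$, and the levels are $8$ and $3$. For $\gamma=(a,b,c)\in Q^\vee$, the extremal vector $v_\gamma$ has conformal weight $a^2+b^2+c^2$, and its $\fk$-weight has labels $k=4(a-c)$, $l=2(a+b+c)$. It is a highest weight vector for $\widehat\fk$ exactly when its conformal weight is the one given by the Sugawara formula for $\fk$:
$$a^2+b^2+c^2=\frac{k(k+2)}{40}+\frac{l(l+2)}{20}.$$
This ellipsoid contains three lattice points, $(0,0,0)$, $(1,0,-1)$ and $(1,0,0)$. By convexity there are no other highest weight vectors, so
$$V_1(sp(6))=L(0,0)\oplus L(8,0)\oplus L(4,2).$$
The point $(1,0,-1)$ lies in the plane $\ft=\{a+c=2b\}$, and $L(8,0)$ is a simple current. The point $(1,0,0)$ does not lie in $\ft$, so the corresponding vector is an eigenvector, with nonzero eigenvalue, of a current orthogonal to $\fk$. A simple intermediate algebra containing this vector must then have more currents than $\fk$, and by maximality it is all of $V_1(sp(6))$.

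\section{Affine vertex algebras and their modules}\label{prelim}
From now on $V=V_1(\fg)$, with Sugawara vector $\omega$ and $L_n=\omega_{(n+1)}$. We write $V=\bigoplus_{n\ge0}V[n]$ for the grading by $L_0$, so that $V[0]=\C\va$ and $V[1]=\fg$.

\subsection{Conformal subalgebras}
Fix a conformal subalgebra $\fk=\fk_0\oplus\fk_1\oplus\dots\oplus\fk_r$, with center $\fk_0$ and simple ideals $\fk_1,\dots,\fk_r$. For $i>0$, the restriction of $(\cdot,\cdot)$ to $\fk_i$ is $j_i$ times the normalized form of $\fk_i$, where $j_i$ is a positive integer, and $h_i^\vee$ is the dual Coxeter number of $\fk_i$. We put $j_0=1$, $h_0^\vee=0$. The orthogonal complement of $\fk$ in $\fg$ is denoted by $\fk^\perp$. For a Cartan subalgebra $\fh$ of $\fg$, let $\fh_\R$ be the real span of the coroots.

\begin{lemma}\label{basic}
{\rm(a)} A reductive subalgebra $\fl\supset\fk$ on which $(\cdot,\cdot)$ is nondegenerate is conformal.

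{\rm(b)} A Cartan subalgebra $\ft$ of $\fk$ lies in a Cartan subalgebra $\fh$ of $\fg$, and is spanned by $\ft_\R=\ft\cap\fh_\R$.
\end{lemma}
\begin{proof}
Since $L_0$ is the Sugawara operator of $\fk$, a vector killed by all $x_{(n)}$ with $x\in\fk$, $n\ge0$ is killed by $L_0$, and so lies in $\C\va$. Applied to $\omega-\omega_\fl\in V[2]$, where $\omega_\fl$ is the Sugawara vector of $\fl$, this gives (a).

Applied to the elements of $\fk^\perp$ that commute with $\fk$, it shows that the centralizer of $\fk$ in $\fg$ is $\fk_0$. Hence the nilpotent part of an element of $\fk_0$ lies in $\fk_0$. Being nilpotent and commuting with $\fk_0$, it is orthogonal to $\fk_0$, so it vanishes. Thus $\ft$ consists of semisimple elements and lies in some $\fh$. The coroots of $\fk$ have integer eigenvalues, so they belong to $\fh_\R$. Finally, $\fk_0=\{h\in\fh\mid[h,\fk]=0\}$ is an intersection of kernels of roots of $\fg$, so it is spanned by its real points.
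\end{proof}

Fix $\ft\subset\fh$ as in the lemma. The form is positive definite on $\fh_\R$, and restriction of weights from $\fh$ to $\ft$ is the orthogonal projection, which we denote by $x\mapsto\bar x$. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices of $\fg$. A coroot of $\fk$ has integer eigenvalues on every finite-dimensional $\fg$-module, so $Q_\fk^\vee\subset Q^\vee$.

\subsection{Special simple currents}
Choose positive roots $R_i^+$ for $\fk_i$, with half sum $\rho_i$ (so $\rho_0=0$). For $\lambda\in\ft$ let $\lambda_i$ be its component in $\fk_i$, and let $L(\lambda)$ be the irreducible $\widehat\fk$-module of level $\mathbf j$ and highest weight $\lambda$. Its highest weight vector has conformal weight \cite[\S12.8]{K}
\begin{equation}\label{Delta}
\Delta(\lambda)=\sum_{i=0}^r\frac{j_i}{2(j_i+h_i^\vee)}\,(\lambda_i,\lambda_i+2\rho_i).
\end{equation}
The function $\Delta$ is \emph{strictly convex} on $\ft_\R$.

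\begin{defi}
An element $\lambda\in\ft_\R$ is \emph{integral} if $(\alpha,\lambda)\in\Z$ for all roots $\alpha$ of $\fk$. It is \emph{special} if $(\alpha,\lambda)\in\{0,1\}$ for all positive roots $\alpha$ of $\fk$.
\end{defi}

Thus $\lambda$ is special when each $\lambda_i$, $i>0$, is zero or a minuscule fundamental coweight. Viewed as a weight, $\lambda_i$ is then zero or $j_i$ times the fundamental weight of a simple root having coefficient $1$ in the highest root. We use two standard facts.
\begin{enumerate}
\item[(S1)] Every class of integral elements modulo $Q^\vee_\fk$ contains exactly one special element \cite[VI, \S2.3]{Bo}.
\item[(S2)] If $\lambda$ is special, then $L(\lambda)$ is a simple current for $\Vk$. If $\mu$ is special too, the fusion product of $L(\lambda)$ and $L(\mu)$ is $L(\nu)$, where $\nu$ is the special element of $\lambda+\mu+Q_\fk^\vee$ \cite{DLM}, \cite{L2}.
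\end{enumerate}

\begin{lemma}\label{special}
An integral $\lambda\in\ft_\R$ is special if and only if $\Delta(\lambda)=\half|\lambda|^2$.
\end{lemma}
\begin{proof}
The Killing form of $\fk_i$ is $2h_i^\vee/j_i$ times $(\cdot,\cdot)$, so $\sum_{\alpha\in R_i^+}(\alpha,\lambda)^2=(h_i^\vee/j_i)|\lambda_i|^2$. Together with \eqref{Delta} this gives
$$\half|\lambda|^2-\Delta(\lambda)=\sum_{i=1}^r\frac{j_i}{2(j_i+h_i^\vee)}\sum_{\alpha\in R_i^+}(\alpha,\lambda)\big((\alpha,\lambda)-1\big).$$
For an integer $n$, the number $n(n-1)$ is nonnegative, and is zero only for $n=0,1$.
\end{proof}

\subsection{Weights at level one}
The irreducible $V$-modules are the integrable highest weight $\widehat\fg$-modules of level one \cite{FZ}. A vector in such a module has \emph{weight} $(\nu,d)$ if it has $\fh$-weight $\nu$ and $L_0$-eigenvalue $d$. Translation by $\beta\in Q^\vee$, as an element of the affine Weyl group, preserves multiplicities and acts by \cite[\S6.5]{K}
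\begin{equation}\label{translation}
(\nu,d)\longmapsto\big(\nu+\beta,\ d+(\nu,\beta)+\half|\beta|^2\big).
\end{equation}
The Weyl orbit of the highest weight of $V$ therefore consists of the pairs $(\gamma,\half|\gamma|^2)$ with $\gamma\in Q^\vee$. Each has multiplicity one, and we let $v_\gamma\in V$ be a nonzero vector of this weight. These are the \emph{extremal vectors}.

We need two textbook properties of an integrable highest weight module over an affine Lie algebra, with highest weight $\Lambda$ and Weyl vector $\widehat\rho$.
\begin{enumerate}
\item[(W1)] Every weight is a convex combination of elements of the Weyl orbit of $\Lambda$ \cite[Proposition 11.3(a)]{K}.
\item[(W2)] Every weight $\Lambda'\ne\Lambda$ satisfies $|\Lambda'+\widehat\rho|^2<|\Lambda+\widehat\rho|^2$ \cite[Proposition 11.4(b)]{K}.
\end{enumerate}
An irreducible $V$-module is a direct sum of $\widehat\fk$-modules $L(\lambda)$, integrable over each $\widehat\fk_i$ with $i>0$ \cite[Theorem 10.7, Lemma 9.13]{K}. We call the highest weight vectors for $\widehat\fk$ \emph{singular}.

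\begin{lemma}\label{casimir}
Let $u\ne0$ be a vector of $\ft$-weight $\mu$ and $L_0$-eigenvalue $d$ in an irreducible $V$-module. Then $d\ge\Delta(\mu)$, with equality if and only if $u$ is singular.
\end{lemma}
\begin{proof}
We may assume that $u$ lies in one summand $L(\lambda)=\bigotimes_iL(\lambda_i)$, and has degree $n_i$ above the highest weight vector in the $i$-th factor. As the embedding is conformal, $d=\sum_i(\Delta(\lambda_i)+n_i)$. It is enough to show that $\Delta(\lambda_i)+n_i-\Delta(\mu_i)$ is nonnegative, and vanishes only at the highest weight of the $i$-th factor. For $i=0$ this is clear, since $\mu_0=\lambda_0$. For $i>0$ this number, multiplied by $2(j_i+h_i^\vee)$, is the difference $|\Lambda+\widehat\rho|^2-|\Lambda'+\widehat\rho|^2$ in (W2) for $\widehat\fk_i$.
\end{proof}

Define
$$F(x)=\half|x|^2-\Delta(\bar x)\quad(x\in\fh_\R),\qquad Z=\{\gamma\in Q^\vee\mid F(\gamma)=0\}.$$
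By Lemma \ref{casimir}, $v_\gamma$ is singular if and only if $\gamma\in Z$.

\begin{cor}\label{positive}
$F(\gamma)\ge0$ for all $\gamma\in P^\vee$.
\end{cor}
\begin{proof}
By (S1) for $\fg$, the class $\gamma+Q^\vee$ contains an element $\mu$ that is special for $\fg$. It is the highest weight of an irreducible $V$-module. By Lemma \ref{special} for $\fg$, the highest weight vector of this module has weight $(\mu,\half|\mu|^2)$. By \eqref{translation}, $(\gamma,\half|\gamma|^2)$ is a weight of the same module, and Lemma \ref{casimir} applies.
\end{proof}

\section{A decomposition formula in classical type}\label{decomp}
For $\lambda\in\ft_\R$, let $M_\lambda\subset V$ be the space of vectors with $\ft$-weight $\lambda$ and $L_0$-eigenvalue $\Delta(\lambda)$. This space is $\fh$-stable. By Lemma \ref{casimir} its nonzero elements are the singular vectors of weight $\lambda$, so $\dim M_\lambda$ is the multiplicity of $L(\lambda)$ in $V$. Put $Z_\lambda=\{\gamma\in Z\mid\bar\gamma=\lambda\}$. The next statement holds in every type.

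\begin{prop}\label{hull}
Every $\fh$-weight of $M_\lambda$ is a convex combination of elements of $Z_\lambda$. In particular, $M_\lambda=0$ if $Z_\lambda$ is empty, and $M_\lambda=\C v_\gamma$ if $Z_\lambda=\{\gamma\}$.
\end{prop}
\begin{proof}
Let $\nu$ be an $\fh$-weight of $M_\lambda$. By (W1),
$$(\nu,\Delta(\lambda))=\sum_pc_p\,(\gamma_p,\half|\gamma_p|^2),\qquad\gamma_p\in Q^\vee,\quad c_p>0,\quad\sum_pc_p=1.$$
Then $\sum_pc_p\bar\gamma_p=\lambda$. Corollary \ref{positive} and convexity give
$$\Delta(\lambda)=\sum_pc_p\,\half|\gamma_p|^2\ \ge\ \sum_pc_p\,\Delta(\bar\gamma_p)\ \ge\ \Delta(\lambda).$$
Both inequalities are equalities. The first says that all $\gamma_p$ lie in $Z$. The second says, by strict convexity, that all $\bar\gamma_p$ equal $\lambda$.
\end{proof}

We use only one property of the classical types. There is a number $\kappa$ such that $\fh_\R$ is spanned by vectors $\eta$ with
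\begin{equation}\label{eta}
\eta\in P^\vee,\qquad(\eta,Q^\vee)\subset\kappa\Z,\qquad0<|\eta|^2\le\kappa.
\end{equation}
Table 1 exhibits them in terms of an orthonormal basis $\epsilon_1,\dots,\epsilon_n$ of $\R^n$.

\begin{center}\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{l|l|l|c}
$\fg$&$Q^\vee$&$\eta$&$\kappa$\\\hline
$sl(n)$&$\{x\in\Z^n\mid\sum x_i=0\}$&$\epsilon_i-\frac1n(\epsilon_1+\dots+\epsilon_n)$&$1$\\
$so(2n)$, $so(2n+1)$&$\{x\in\Z^n\mid\sum x_i\text{ even}\}$&$\epsilon_i$&$1$\\
$sp(2n)$&$\sqrt2\,\Z^n$&$\sqrt2\,\epsilon_i$&$2$
\end{tabular}

\smallskip Table 1.
\end{center}

\begin{lemma}\label{injective}
If $\fg$ is classical, then $Z_\lambda$ has at most one element.
\end{lemma}
\begin{proof}
Suppose that $\gamma\ne\gamma'$ lie in $Z_\lambda$, so that $\half|\gamma|^2=\half|\gamma'|^2=\Delta(\lambda)$. Choose $\eta$ as in \eqref{eta}, not orthogonal to $\gamma-\gamma'$. Exchanging $\gamma$ and $\gamma'$ if necessary, we have $(\gamma-\gamma',\eta)\ge\kappa\ge|\eta|^2$. Now
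$$F(\gamma-\eta)+F(\gamma'+\eta)=\Big[|\eta|^2-(\gamma-\gamma',\eta)\Big]+\Big[2\Delta(\lambda)-\Delta(\lambda-\bar\eta)-\Delta(\lambda+\bar\eta)\Big].$$
Both terms on the left are nonnegative by Corollary \ref{positive}. Both brackets on the right are nonpositive, and the second is negative unless $\bar\eta=0$. Hence $\bar\eta=0$ and $F(\gamma-\eta)=0$, so that
$$0=F(\gamma-\eta)-F(\gamma)=\half|\eta|^2-(\gamma,\eta).$$
This gives $0<(\gamma,\eta)<\kappa$, contradicting \eqref{eta}.
\end{proof}

Proposition \ref{hull} and Lemma \ref{injective} prove the following.

\begin{theorem}\label{branching}
Let $\fk$ be a conformal subalgebra of a classical simple Lie algebra $\fg$. The singular vectors of $V$ are the multiples of the $v_\gamma$ with $\gamma\in Z$, and
$$V=\bigoplus_{\gamma\in Z}L(\bar\gamma)$$
is a multiplicity free decomposition.\qed
\end{theorem}

\section{Intermediate vertex subalgebras}\label{intermediate}
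Until Theorem \ref{classical}, the type of $\fg$ is arbitrary. We first construct the algebras $V^D$.

\begin{lemma}\label{reps}
The set $Z\cap\ft$ consists of special elements, and is a system of representatives for $S$. For $\gamma\in Z\cap\ft$ we have $M_\gamma=\C v_\gamma$.
\end{lemma}
\begin{proof}
The roots of $\fk$ are restrictions of roots of $\fg$, so the elements of $Q^\vee\cap\ft$ are integral. By Lemma \ref{special}, the special ones among them form the set $Z\cap\ft$, and (S1) gives the first claim. If $\gamma\in Z\cap\ft$ and $\gamma'\in Z_\gamma$, then $|\gamma'|^2=2\Delta(\gamma)=|\gamma|^2$. Since $\gamma$ is the orthogonal projection of $\gamma'$, we get $\gamma'=\gamma$, and Proposition \ref{hull} applies.
\end{proof}

For $a\in S$ with representative $\gamma\in Z\cap\ft$, let $V^a\cong L(\gamma)$ be the $\widehat\fk$-submodule generated by $v_\gamma$. It is a simple current by (S2), it occurs once in $V$, and $V^0=\Vk$. For any subset $D\subset S$ put $V^D=\bigoplus_{a\in D}V^a$.

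\begin{prop}\label{subgroups}
Let $0\in D\subset S$. Then $V^D$ is a simple vertex subalgebra of $V$ if and only if $D$ is a subgroup. In that case it is a simple current extension of $\Vk$.
\end{prop}
\begin{proof}
Let $V^a\cdot V^b$ be the span of the vectors $u_{(n)}v$ with $u\in V^a$, $v\in V^b$, $n\in\Z$. It is a $\widehat\fk$-submodule. It is nonzero, because in a simple vertex operator algebra $Y(u,z)v\ne0$ whenever $u,v\ne0$ \cite[Proposition 11.9]{DL}. Composing $Y$ with the projection onto an irreducible summand of $V$ gives an intertwining operator, so (S2) and Lemma \ref{reps} force
$$V^a\cdot V^b=V^{a+b}.$$
Thus $V^D$ is a subalgebra exactly when $D+D\subset D$. Its ideals are then the $V^E$ with $E\subset D$ and $D+E\subset E$. So it is simple exactly when $a+D=D$ for all $a\in D$, that is, when $D$ is a subgroup.
\end{proof}

The next proposition is the only point of the proof where maximality is used. Recall from \cite[\S\S5.2--5.3]{FHL} and \cite{L1} that $V$ has a symmetric bilinear form, with $\langle\va,\va\rangle=1$, such that
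\begin{equation}\label{invariance}
\langle Y(a,z)u,v\rangle=\big\langle u,\,Y\big(e^{zL_1}(-z^{-2})^{L_0}a,\,z^{-1}\big)v\big\rangle .
\end{equation}
The spaces $V[n]$ are mutually orthogonal, and the form equals $-(\cdot,\cdot)$ on $V[1]=\fg$.

\begin{prop}\label{key}
Assume that $\fk$ is maximal, and let $W$ be a simple vertex algebra with $\Vk\subset W\subsetneq V$. If $x\in\fk^\perp$, $v\in W$ and $x_{(0)}v\in W$, then $x_{(0)}v=0$.
\end{prop}
\begin{proof}
Since $\omega\in W$, the space $W$ is graded and stable under $L_1$. By \eqref{invariance}, its orthogonal complement $W^\perp$ in $V$ is stable under all $a_{(n)}$ with $a\in W$, and in particular under $L_{-1}$. So $W\cap W^\perp$ is an ideal of $W$. It does not contain $\va$, hence $W\cap W^\perp=0$.

Consequently the Killing form of $\fg$ is nondegenerate on the Lie subalgebra $W[1]=W\cap\fg$. A Lie algebra with a nondegenerate trace form is reductive \cite[I, \S6.4, Proposition 5]{Bo}, so $W[1]$ is conformal by Lemma \ref{basic}(a). It is not all of $\fg$, because $\fg$ generates $V$. By maximality $W[1]=\fk$, and therefore $x\in W^\perp$. Skew-symmetry now gives
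$$x_{(0)}v=-\sum_{i\ge0}\frac{(-L_{-1})^i}{i!}\,v_{(i)}x\ \in\ W^\perp .$$
Thus $x_{(0)}v\in W\cap W^\perp=0$.
\end{proof}

\begin{cor}\label{int}
With $W$ as in Proposition \ref{key}, if $v_\gamma\in W$ then $\gamma\in\ft$.
\end{cor}
\begin{proof}
The element $x=\gamma-\bar\gamma$ of $\fh$ is orthogonal to $\ft$. It commutes with $\ft$, so it is also orthogonal to the root spaces of $\fk$. Hence $x\in\fk^\perp$. Since $x_{(0)}v_\gamma=|x|^2v_\gamma$, Proposition \ref{key} gives $x=0$.
\end{proof}

\begin{theorem}\label{classical}
Theorem \ref{main} holds when $\fg$ is classical.
\end{theorem}
\begin{proof}
Let $W\ne V$ be a simple vertex subalgebra containing $\Vk$. As a $\widehat\fk$-module it is generated by its singular vectors. By Theorem \ref{branching}, each of these is a multiple of some $v_\gamma$ with $\gamma\in Z$, and $\gamma\in\ft$ by Corollary \ref{int}. Hence $W=V^D$ for a subset $D\subset S$ containing $0$. Proposition \ref{subgroups} shows that $D$ is a subgroup, and that every subgroup gives a simple current extension.
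\end{proof}

\section{The exceptional cases}\label{exc}
In exceptional type the following statement takes the place of Theorem \ref{branching}.

\begin{prop}\label{chain}
Let $\fk$ be a conformal subalgebra of an exceptional simple Lie algebra $\fg$, and let $M_\lambda\ne0$. Then either $M_\lambda=\C v_\gamma$ for some $\gamma\in Z$, or $\dim M_\lambda\ge2$ and some subalgebra $\fs$ of $\fg$ contained in $\fk^\perp$ acts on $M_\lambda$ as $sl(M_\lambda)$.
\end{prop}
\begin{proof}
Let $h\in\ft_\R$ be the gradient of $\Delta$ at $\lambda$. For a weight $(\nu,d)$ of $V$, Lemma \ref{casimir} and strict convexity give
$$d-(h,\nu)\ \ge\ \Delta(\bar\nu)-(h,\bar\nu)\ \ge\ \Delta(\lambda)-(h,\lambda),$$
with equality throughout if and only if $\bar\nu=\lambda$ and $d=\Delta(\lambda)$. So $M_\lambda$ is the lowest eigenspace of $H=L_0-h_{(0)}$.

For a root $\beta=\alpha+n\delta$ of $\widehat\fg$ put $\ell(\beta)=n+(\alpha,h)$. A root vector for $-\beta$ raises the eigenvalues of $H$ by $\ell(\beta)$. The point $h$ lies in some closed alcove. Hence there is an element $w$ of the affine Weyl group such that the images $\beta_i=w\alpha_i$ of the simple roots, $0\le i\le\rk\fg$, all satisfy $\ell(\beta_i)\ge0$. Let $e_i,f_i$ be Chevalley generators for the base $\{\beta_i\}$. With respect to them $V$ has highest weight $w\Lambda_0$. Its highest weight vector is some $v_\gamma$, and $f_iv_\gamma=0$ for $i\ne0$.

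The monomials $f_{i_1}\cdots f_{i_p}v_\gamma$ span $V$. Therefore $M_\lambda$ is spanned by the monomials whose indices all lie in $I=\{i\mid\ell(\beta_i)=0\}$. If $0\notin I$, then $M_\lambda=\C v_\gamma$, and $\gamma\in Z$ because $v_\gamma$ is singular.

Suppose that $0\in I$, and let $J$ be the connected component of $0$ in the subdiagram $I$ of the affine Dynkin diagram. It is a proper subdiagram, since $\ell(\delta)=1$. So the $e_i,f_i$ with $i\in J$ generate a finite-dimensional simple Lie algebra $\fs$. The $f_i$ with $i\in I\setminus J$ commute with $\fs$ and kill $v_\gamma$. Hence $M_\lambda$ is the fundamental $\fs$-module attached to the node $0$.

Now $\fs$ acts faithfully on $M_\lambda$, while $L_0$ and $\ft$ act on it by scalars. So the $\beta_i$ with $i\in J$ are roots of $\fg$ orthogonal to $\ft$. They are linearly independent, whence
$$|J|\le\rk\fg-\rk\fk .$$
Moreover $\fs\subset\fg$ commutes with $\ft$. It is thus orthogonal to the root spaces of $\fk$, and also to $\ft$ because $\fs=[\fs,\fs]$. That is, $\fs\subset\fk^\perp$.

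We have $\rk\fk\ge1$. For $\fg=E_6,E_7$ we have $\rk\fk\ge2$, since $V$ has central charge $6$ or $7$, whereas a subalgebra of rank one has central charge $1$ or $3j/(j+2)<3$. So $|J|$ is at most $1,3,4,5,7$ for $\fg=G_2,F_4,E_6,E_7,E_8$ respectively. In each of the five affine diagrams, a connected subdiagram of at most this size containing the node $0$ is of type $A$, with $0$ as an end node. Hence $\fs\cong sl(|J|+1)$, and $M_\lambda$ is its defining module or the dual of it.
\end{proof}

\begin{theorem}\label{exceptional}
Theorem \ref{main} holds when $\fg$ is exceptional.
\end{theorem}
\begin{proof}
Let $W\ne V$ be a simple vertex subalgebra containing $\Vk$, and let $0\ne v\in W\cap M_\lambda$. In the second case of Proposition \ref{chain} some $x\in\fs$ would satisfy $x_{(0)}v=v$, contrary to Proposition \ref{key}. So $v$ is a multiple of some $v_\gamma$ with $\gamma\in Z$. We conclude by Corollary \ref{int} and Proposition \ref{subgroups}, as in the classical case.
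\end{proof}

\begin{rem}
Maximality served only to show that $W[1]=\fk$. For an arbitrary conformal embedding, the same proof shows that a simple intermediate algebra $W$ is a simple current extension of the affine vertex algebra generated by the conformal subalgebra $W[1]$.
\end{rem}

\section{Computing $S$ for maximal conformal embeddings}\label{groups}
We now make \eqref{S} explicit for maximal embeddings in classical $\fg$. Let $U$ be the defining $\fg$-module. For $h\in\fh_\R$, let $\sigma(h)$ be the sum of the positive eigenvalues of $h$ on $U$, counted with multiplicity.

\begin{prop}\label{criterion}
{\rm(a)} If $\fk$ is not semisimple, it is a Levi subalgebra obtained by deleting one simple root of $\fg$. The group $S$ is infinite cyclic, generated by the corresponding coroot, and $V=V^S$.

{\rm(b)} If $\fk$ is semisimple, a special element $\lambda$ represents an element of $S$ if and only if its eigenvalues on $U$ are integers and, when $\fg=so(U)$, the number $\sigma(\lambda)$ is even.
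\end{prop}
\begin{proof}
(a) The centralizer of $\fk_0$ is a proper Levi subalgebra containing $\fk$, and all Levi subalgebras containing $\fk$ are conformal by Lemma \ref{basic}(a). So $\fk$ is a maximal proper Levi subalgebra. Then $\ft=\fh$, so that $S=Q^\vee/Q_\fk^\vee$ and $Z\subset\ft$.

(b) By Table 1, these conditions say that $\lambda\in Q^\vee$.
\end{proof}

Tables 2 and 3 apply (b) to the semisimple subalgebras listed in \cite{SW}, \cite{BB}, \cite{AGO}. We name the special elements, and their classes, as follows.
\begin{itemize}
\item For $sl(m)$, $\cz$ is the first fundamental coweight. For $sp(2m)$, $E_6$ and $E_7$, it is a minuscule fundamental coweight.
\item For $so(m)$, $\cv=(1,0,\dots,0)$ and, for even $m$ only, $\cs=(\half,\dots,\half)$. When $U$ is a half-spin module, it is chosen so that $\cs$ has integer eigenvalues on it.
\end{itemize}
A prime refers to the second factor of $\fk$, and $S^2_0$, $\Lambda^k_0$ denote traceless tensors. A generator followed by a condition is present only when the condition holds; if no generator is present, $S$ is trivial.

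\begin{center}\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{l|l|l|l}
$\fg$&$\fk$&$U$&generators of $S$\\\hline
$sl(U)$&$sl(p)\times sl(q)$&$\C^p\otimes\C^q$&$\frac pu\cz-\frac qu\cz'$, where $u=\gcd(p,q)$\\
&$so(m)$&$\C^m$&$\cv$\\
&$sl(m)$&$S^2\C^m$, $\Lambda^2\C^m$&$\frac m2\cz$ ($m$ even)\\
&$so(10)$, $E_6$&$\C^{16}$, $\C^{27}$&none\\\hline
$sp(U)$&$so(m)\times sp(2)$&$\C^m\otimes\C^2$&$\cv$;\quad$\cs+\cz'$ ($m$ even)\\
&$sl(6)$&$\Lambda^3\C^6$&$2\cz$\\
&$so(12)$&$\C^{32}$&$\cs$\\
&$sp(2)$, $sp(6)$, $E_7$&$\C^4$, $\C^{14}$, $\C^{56}$&none
\end{tabular}

\smallskip Table 2: embeddings in $sl(U)$ and $sp(U)$.
\end{center}

In Table 3, the third column gives $\sigma$ on generators of the group of classes having integer eigenvalues on $U$. The parity of $\sigma$ is a homomorphism on this group, and $S$ is its kernel. For instance, on $S^2_0\C^m$ the element $\cv$ has the eigenvalue $2$ once and the eigenvalue $1$ with multiplicity $m-2$, so $\sigma(\cv)=m$.

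\begin{center}\footnotesize
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|l|l|l}
$\fk$&$U$&values of $\sigma$&generators of $S$\\\hline
$so(p)\times so(q)$&$\C^p\oplus\C^q$&$\cv:1$,\quad$\cv':1$&$\cv+\cv'$\\\hline
$so(p)\times so(q)$&$\C^p\otimes\C^q$&$\cv:q$,\quad$\cv':p$,&$\cv$ ($q$ even);\quad$\cv'$ ($p$ even);\\
&&$\cs+\cs':pq/4$&$\cv+\cv'$ ($p,q$ odd);\\
&&&$\cs+\cs'$ ($p,q$ even, $8\mid pq$)\\\hline
$sp(2p)\times sp(2q)$&$\C^{2p}\otimes\C^{2q}$&$\cz+\cz':pq$&$\cz+\cz'$ ($pq$ even)\\\hline
$so(m)$&$S^2_0\C^m$&$\cv:m$,&$\cv$ ($m$ even);\\
&&$\cs:m(m+2)/8$&$\cs$ ($m\equiv0,6\bmod8$)\\\hline
$so(m)$&adjoint&$\cv:m-2$,&$\cv$ ($m$ even);\\
&&$\cs:m(m-2)/8$&$\cs$ ($m\equiv0,2\bmod8$)\\\hline
$sp(2m)$&$\Lambda^2_0\C^{2m}$&$\cz:m(m-1)/2$&$\cz$ ($m\equiv0,1\bmod4$)\\\hline
$sp(2m)$&adjoint&$\cz:m(m+1)/2$&$\cz$ ($m\equiv0,3\bmod4$)\\\hline
$sl(m)$&adjoint&$\cz:m-1$&$2\cz$\\\hline
$E_6$&adjoint&$\cz:16$&$\cz$\\\hline
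$E_7$&adjoint&$\cz:27$&none\\\hline
$G_2$, $F_4$, $E_8$&adjoint&&none\\\hline
$sp(8)$&$\Lambda^4_0\C^8$&$\cz:12$&$\cz$\\\hline
$sl(8)$&$\Lambda^4\C^8$&$2\cz:15$&$4\cz$\\\hline
$so(16)$&$\C^{128}$&$\cs:30$&$\cs$\\\hline
$so(9)$, $F_4$&$\C^{16}$, $\C^{26}$&&none
\end{tabular}

\smallskip{\small Table 3: embeddings in $so(U)$. In the first two rows $p,q\ge3$.}
\end{center}

\begin{rem}
These groups agree with those of \cite[\S8]{KMPX}, apart from two families in Table 3 of the arXiv version. For $sp(2p)\times sp(2q)$ the two parities of $pq$ are interchanged there. For $so(m)$ acting on $S_0^2\C^m$ with $m\equiv5,7\bmod8$, a group of order two is listed there. By Lemma \ref{special}, the simple currents in question have conformal weights $pq/2$ and $(m+2)/2$. They therefore cannot occur in $V$ when $pq$, respectively $m$, is odd.
\end{rem}

\end{document}
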